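# Absorption and Percolation of Random-Walk Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simple local rules can drive a population of agents into a large connected structure. Andrecut simulated one such rule: agents perform random walks on the square lattice, and an agent cannot move while two or more of its neighbors are occupied. The simulations suggested that all agents are absorbed into clusters, which percolate at a lower density than independent sites. Here we prove both statements, on the infinite lattice in continuous time, and we determine the speed of absorption. At every density, the probability that a site changes after time $t$ is $\exp(-\Theta(t^{1/3}))$. The final state has short-range correlations, and its density fluctuations are exactly those of an ideal lattice gas. It percolates at all densities above a value strictly smaller than the site percolation threshold. Whether it fails to percolate at low density remains open.

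## 1 Introduction

Self-organization in populations of agents is usually studied by simulation, since even simple local rules produce strongly dependent and irreversible dynamics. A clear example is the model of Andrecut [1], in which random walkers obey the exclusion rule and are immobile while they touch at least two other walkers. In the simulations of [1] the agents collect into polymer-like clusters. A spanning cluster appears near the density $0.46$, compared with $p_c\simeq0.593$ for standard site percolation. To our knowledge, nothing has been proved about this model.

Several related systems are better understood. The Kob–Andersen lattice gas [2] imposes a similar constraint both before and after a jump, which makes it reversible. For zero-temperature Ising dynamics, fixation has been proved by comparison with bootstrap percolation [3], [4], but that dynamics is monotone and has no conservation law. A single walker among independent traps in dimension $d$ survives until time $t$ with probability $\exp(-\Theta(t^{d/(d+2)}))$ [5]. Finally, Aizenman and Grimmett [6] introduced a method for showing that a local enhancement lowers a percolation threshold. The combinatorial part of their argument was corrected for the square lattice in [7].

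In this paper we prove that the agents percolate strictly below $p_c$ and are absorbed at every density. We also find the relaxation exponent. It is $1/3$, whereas planar trapping would suggest $1/2$.

The percolation proof adapts the method of [6]. The absorption proof uses the bootstrap growth argument of van Enter [8] and Aizenman and Lebowitz [9] and, as in [4], realizes favorable local evolutions by prescribing clock rings. The new difficulty is that agents block one another temporarily, possibly through very long chains. We overcome it with two observations. First, a bounded number of jumps can freeze or release a given agent in any environment. Second, the agent that is closest to absorption, in a suitable potential, is never pushed back by the others.

## 2 The stochastic model

Let $\eta_t\subset\mathbb Z^2$ be the set of occupied sites at time $t$. Initially the sites are occupied independently with probability $p\in(0,1)$. An agent is *active* if at most one of its four neighbors is occupied.

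Each site has a Poisson clock of rate one, and each ring carries an independent uniform ordering of the four neighbors. When the clock of an active agent rings, the agent jumps to the first vacant neighbor in that ordering. Such jumps are called *legal*. This is the jump rule of [1], with independent clocks in place of shuffled rounds and with no boundary.

Distances are $\ell^1$ distances, and $\Lambda_n=[-n,n]^2\cap\mathbb Z^2$. The positive constants $c,C$ may depend on $p$ and may change from line to line.

A *chain* is a time-ordered sequence of rings whose consecutive sites are within distance 2. The expected number of chains of $k$ rings in $[0,t]$ that end within distance 1 of a given site $x$ is at most
$$ (13t)^k/k!. \tag{1}$$
Hence the process is well defined, as usual [10]. Outside an event of probability at most (1), the history of $x$ up to time $t$ is determined by the initial states and clocks within distance $2k$.

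We will often use the following holding principle.

**(H)** *Suppose that $S\subset\eta_s$, and that each site of $S$ either has two neighbors in $S$ or has no ring during $[s,t]$. Then no agent of $S$ moves during $[s,t]$.*

Indeed, the first departure from a site of $S$ requires an earlier departure from a neighboring site of $S$. Iterating gives an infinite chain, which (1) excludes.

Let $K_t$ be the largest subset of $\eta_t$ in which every site has at least two neighbors. Its agents are *frozen*, and the other agents are *loose*. By (H), frozen agents never move again, so $K_t$ increases with $t$. An agent is frozen if it lies on an occupied cycle or has two frozen neighbors.

Let $p_c$ be the standard site percolation threshold. Let $\Pi_t(p,L)$ be the probability that $\eta_t$ crosses a given $L\times L$ window from left to right.

**Theorem 1.** *There is $\delta>0$ such that, for every $p>p_c-\delta$ and every $t\in[1,\infty]$, the configuration $\eta_t$ almost surely has a unique infinite cluster, and*
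$$\Pi_t(p,L)\ge 1-CLe^{-cL}.$$
*For each finite $t$ and all sufficiently small $p$, there is almost surely no infinite cluster in $\eta_t$, and $\Pi_t(p,L)\to0$ as $L\to\infty$.*

The final state $\eta_\infty$ is provided by the next theorem. Let $\rho(t)$ be the probability that the origin holds a loose agent at time $t$. Let $q(t)$ be the probability that the state of the origin changes after time $t$.

**Theorem 2.** *For every $p\in(0,1)$ and all sufficiently large $t$,*
$$e^{-Ct^{1/3}}\le\rho(t)\le e^{-ct^{1/3}},\qquad e^{-Ct^{1/3}}\le q(t)\le e^{-ct^{1/3}}. \tag{2}$$
*In particular, almost surely every agent freezes, and $\eta_t$ converges to $\eta_\infty=\bigcup_tK_t$, which has density $p$. The maximal displacement of an agent has an exponential tail. With probability tending to one, the last change in an $L\times L$ window occurs between the times $c\log^3L$ and $C\log^3L$.*

## 3 Site percolation

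We begin with the static case. A *circuit* is a nearest-neighbor cycle, and a $*$-path is a path that may also take diagonal steps. An annulus contains an occupied circuit around its hole exactly when no vacant $*$-path crosses it. For independent sites of density above $p_c$, the radius of a vacant $*$-cluster has an exponential tail [11], [12].

We now isolate some jumps that are certain to occur in the first unit of time. Write $\omega=\eta_0$, and label each site according to its clock during $[0,1]$:

- the label is *idle* if the clock does not ring;
- the label is a direction $e$ if the clock rings exactly once and the ordering begins with $e$;
- all remaining cases receive a sixth label.

The labels are independent of each other and of $\omega$, and each value has positive probability.

A site $y$ is a *candidate* if it holds an active agent in $\omega$, it has a label $e$ with $y+e$ vacant, and all other sites within distance 3 are idle. Distinct candidates are at distance at least 4. During $[0,1]$, the only change within distance 2 of a candidate is its own jump to the *target* $y+e$.

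Give every site an independent auxiliary coin, which is on with probability $s$. Let $\hat\omega$ be obtained from $\omega$ by performing the jumps of the candidates whose coins are on. A candidate whose coin is off has at most one neighbor in $\hat\omega$, so it lies on no circuit. Thus turning a coin on never destroys a circuit.

**Lemma 1.** *Every circuit of $\hat\omega$ is contained in $K_1$.*

*Proof.* The circuit consists of targets and of a set $S$ of initially occupied sites that are not candidates. The targets are occupied at time 1. Each site of $S$ either has two neighbors in $S$, or is adjacent to a target and is therefore idle. By (H), the whole circuit is occupied at time 1. ∎

For $n\ge10$, let $E_n$ be the event that $\hat\omega\cap\Lambda_n$ contains a circuit surrounding the origin. To interpolate, give the sites of $I_n=\Lambda_{n-5}\setminus\Lambda_4$ density $u$, and all other sites density $p$. Write $f_n(u,s)$ for the resulting probability of $E_n$.

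**Lemma 2.** *There is a constant $A$ such that*
$$|\partial_uf_n|\le A\,\partial_sf_n$$
*for all $n\ge10$, $s\in[0,1/2]$ and $u,p\in[p_c/2,(1+p_c)/2]$.*

*Proof.* Call a variable *pivotal* if changing it changes the indicator of $E_n$. By Russo's formula, $\partial_sf_n$ is the expected number of pivotal coins. Also, $|\partial_uf_n|$ is at most the expected number of pivotal occupation variables $\omega_x$ with $x\in I_n$.

It suffices to turn any configuration in which $\omega_x$ is pivotal into one with a pivotal coin in $x+\Lambda_{10}$, by changing variables only in that square. We will change coins only to off, so all new values have probability bounded below. Such a modification changes probabilities by a bounded factor and has boundedly many preimages. Summing over $x$ then proves the lemma.

First turn off the coins in $x+\Lambda_{10}$, one at a time. If some step changes the indicator of $E_n$ for either value of $\omega_x$, we have found a pivotal coin. Otherwise $\omega_x$ is still pivotal at the end. Now $\hat\omega=\omega$ on $x+\Lambda_9$, and changes of occupations and labels in $x+\Lambda_6$ affect $\hat\omega$ only at the changed sites.

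Let $Q$ be a $4\times4$ square containing $x$. The event $E_n$ holds when $Q$ is full and fails when $Q$ is empty. Starting from the full square, empty its sites one at a time: first the four central sites, then the eight side sites, and then the four corners.

Emptying the central sites does not destroy $E_n$, because a circuit can be rerouted along the boundary of $Q$ without changing its winding number. So $E_n$ first fails when some boundary site $v$ is emptied.

If $v$ is a side site, let $y$ be its central neighbor. If $v$ is a corner, let $y$ be an adjacent side site. In both cases $y$ is now vacant and has at most one occupied neighbor. Place an agent at $y$, give it the label $v-y$, and make all other sites within distance 3 of $y$ idle. Then $y$ is a candidate with target $v$.

With the coin of $y$ off, $E_n$ still fails, because $y$ lies on no circuit. With the coin on, we recover the configuration from just before $v$ was emptied, and $E_n$ holds. Thus this coin is pivotal. ∎

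*Proof of Theorem 1.* Put $\delta=1/(4A)$, increasing $A$ so that $[p_c-\delta,p_c+2\delta]$ lies in the interval of Lemma 2. For $p\in(p_c-\delta,p_c]$, the function $f_n(p+\theta/A,\,1/2-\theta)$ is nonincreasing in $\theta\in[0,1/2]$. Therefore
$$f_n(p,1/2)\ge f_n(p+2\delta,0)\ge1-Ce^{-cn}.$$
The last bound holds because $\hat\omega=\omega$ when $s=0$, and the annulus $I_n$ then has density $p+2\delta>p_c$. For $p>p_c$, the same bound holds directly for $f_n(p,0)$. By Lemma 1, for every $p>p_c-\delta$,
$$\Pr(K_1\cap\Lambda_n\text{ contains a circuit surrounding }0)\ge1-Ce^{-cn}. \tag{3}$$

Since $\eta_t\supset K_1$ for $t\ge1$, the vacant $*$-clusters of $\eta_t$ have exponential radius tails. A window without an occupied left-right crossing has a vacant top-bottom $*$-crossing, which gives the bound on $\Pi_t$.

By the Borel–Cantelli lemma, only finitely many vacant $*$-clusters surround the origin, so an infinite occupied cluster exists. Since all vacant $*$-clusters are finite, every square is surrounded by an occupied circuit. Hence the infinite cluster is unique.

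Finally, fix $t<\infty$ and tile the lattice with squares of side $r$. If a tile holds an agent at time $t$, then the concentric square of side $3r$ either held an agent initially or contains a chain of $r$ rings in $[0,t]$. This event has probability at most
$$9r^2\big(p+(13t)^r/r!\big),$$
and it depends only on the larger square. The probability is as small as we wish if we take $r$ large and then $p$ small. Counting paths of tiles gives exponential decay of the occupied cluster radius. ∎

The proof of (3) also applies to the shuffled rounds of [1]. Give each agent a uniform update time in the first round, and stop halfway through that round. Call a site idle if its time is in the second half, and otherwise label it by its first direction. Lemmas 1 and 2 are unchanged.

## 4 Absorption of the agents

The first tool controls a single agent, whatever the other agents are doing. Its proof is in the Appendix.

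**Lemma 3.** *There is an absolute constant $\kappa>0$ with the following property. Suppose that a loose agent is at $x$. Let $Y$ be a set of neighbors of $x$ that contains a vacant site or has at least two elements. Then, in any configuration, with probability at least $\kappa$ one of the following has happened after two units of time:*

- *the agent has stayed at $x$ and is frozen;*
- *the agent has made exactly one jump, to a site of $Y$.*

By the strong Markov property, the lemma can be applied at any stopping time.

Next we find regions in which agents freeze quickly. Tile $\mathbb Z^2$ with *boxes* of side $R=2k^2$, and tile each box with $2\times2$ *blocks*. In a given box, mark the blocks that are full at time zero. Then repeatedly mark any site of the box that has two marked neighbors in the box. The box is *good* if all its sites are eventually marked, and *bad* otherwise. Different boxes are independent.

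The following argument of [8], [9] shows that bad boxes are rare. A block is full with probability $b=p^4$. If a full block adjoins a side of a marked rectangle of blocks, the whole adjoining row of blocks becomes marked. Growing from a corner, a square of $k\times k$ blocks therefore marks itself with probability at least
$$\alpha=b\prod_{j\ge1}\big(1-(1-b)^j\big)^2>0.$$
A box contains $k^2$ disjoint squares of this kind. One marked square spreads over the box if every horizontal or vertical segment of $k$ blocks contains a full block. Hence
$$\Pr(\text{a box is bad})\le(1-\alpha)^{k^2}+2k^4(1-b)^k.$$
Fix $k$ so that this is at most $10^{-4}$, and put $m=2R^2$.

**Lemma 4.** *A loose agent in a good box freezes in that box within time $m$ with probability at least $\kappa^{R^2}$.*

*Proof.* Let $\tau(x)<R^2$ be the step at which $x$ is marked. Sites with $\tau=0$ are frozen from the start. Every other site has two neighbors in the box with smaller $\tau$. Apply Lemma 3 repeatedly, taking these two neighbors as $Y$. Each successful application freezes the agent or decreases $\tau$, so $R^2$ applications suffice. ∎

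The main estimate concerns the bad regions. Two boxes are *adjacent* if they share a side.

**Lemma 5.** *Let $W$ be a union of at most $N$ boxes, and suppose that all boxes outside $W$ and adjacent to it are good. Let $\Theta$ be the total time during which $W$ contains a loose agent. Then*
$$\Pr(\Theta\ge t\mid\eta_0)\le\exp\big(CN-ct/N^2\big). \tag{4}$$

*Proof.* Let $W^+$ be $W$ together with its adjacent boxes. We first prove the following claim.

*From any state with a loose agent in $W$, a new site of $W^+$ freezes within time $CN^2$ with probability at least $c$.*

Restart time at this state, and let $F$ be the current frozen set. Let $\sigma$ be the infimum of the times at which a new site of $W^+$ is frozen or a loose agent is in $W^+\setminus W$. By Lemma 4 and Markov's inequality, the claim will follow from
$$\mathbb E\sigma\le CN^2. \tag{5}$$
We may assume $\sigma>0$. Before $\sigma$, no agent enters or leaves $W$. Call the agents that are initially loose in $W$ the *inner* agents.

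*The potential.* Let $G=\mathbb Z^2\setminus F$, and let $D$ be the set of sites of $W\setminus F$ with at most one neighbor in $F$. Before $\sigma$, all inner agents are in $D$.

Every component of $D$ has a neighbor in $G\setminus D$. To see this, take the rightmost of its highest sites. The upper and right neighbors of this site are outside $D$, and at most one of them is in $F$. Hence there is a unique function $\psi$ on $G$ that vanishes outside $D$ and satisfies
$$\sum_{y\in G,\ y\sim x}\big(\psi(y)-\psi(x)\big)=-5,\qquad x\in D.$$
It is nonnegative by the maximum principle.

Let $\mathcal E$ be the sum of the squared differences of $\psi$ over the edges of $G$. Summation by parts gives $\mathcal E=5\sum_D\psi\le5|D|\max\psi$. The Cauchy–Schwarz inequality along a path from a maximum of $\psi$ to $G\setminus D$ gives $(\max\psi)^2\le|D|\,\mathcal E$. Thus $\max\psi\le5|D|^2$. The integer-valued function $\phi=\lceil\psi\rceil$ therefore satisfies
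$$0\le\phi\le CN^2,\qquad\sum_{y\in G,\ y\sim x}\big(\phi(y)-\phi(x)\big)\le-1\quad(x\in D). \tag{6}$$

*The leading agent.* Let $M$ be the minimum of $\phi$ over the positions of the inner agents. Let $r$ be the total rate of the jumps that lower $M$. We show that, before $\sigma$, the drift of $M$ is at most $-r/4$.

An agent that is not the unique minimizer cannot raise $M$. Since $M$ is an integer, its contribution to the drift is at most minus its share of $r$. A unique minimizer that is not active contributes nothing.

Suppose that the unique minimizer is active, at the site $x$, and let $V$ be the set of its vacant neighbors. Its other neighbors in $G$ hold inner agents, so they have $\phi\ge\phi(x)$. Dropping them can only decrease the sum in (6). The contribution of this agent is therefore at most
$$\frac1{|V|}\sum_{y\in V}\big(\phi(y)-\phi(x)\big)\le-\frac14,$$
while its share of $r$ is at most 1. This proves the drift bound.

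Let $J$ be the number of downward steps of $M$ during $[0,\sigma]$. Since $M\ge0$, Dynkin's formula gives
$$\mathbb EJ=\mathbb E\int_0^\sigma r\,dt\le4\max\phi. \tag{7}$$

At any time before $\sigma$, choose a minimizer. By (6), it has a neighbor $y\in G$ with $\phi(y)<M$, and $y$ is vacant by minimality. Apply Lemma 3 with $Y=\{y\}$. With probability at least $\kappa$, the next two units of time contain either $\sigma$ or a step counted by $J$. Hence
$$\kappa\sum_{j\ge0}\Pr(\sigma>2j)\le1+\mathbb EJ.$$
Together with (6) and (7), this proves (5), and with it the claim.

*Repetition.* Start a trial of length $CN^2$ whenever $W$ contains a loose agent and no trial is running. Given the past, each trial freezes a new site of $W^+$ with probability at least $c$. There can be at most $|W^+|\le5NR^2$ such successes. The exponential Markov inequality bounds the probability of at least $j$ trials by $e^{5NR^2}(1-c/2)^j$. Since $\Theta\ge t$ requires at least $t/(CN^2)$ trials, (4) follows. ∎

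*Proof of Theorem 2.* By translation invariance and conservation of agents, $\rho(t)$ equals the probability that an agent starts at the origin and is still loose at time $t$. We follow this agent.

*Upper bounds.* Fix $n\ge1$ and put $N=6mn$. Start an interval of length $m$ whenever the agent is loose in a good box and no such interval is running.

By Lemma 4, the probability of more than $n$ intervals is at most $e^{-cn}$. The numbers of rings of the agent's clock in successive intervals are independent Poisson variables of mean $m$. Outside an event of probability $Ce^{-cn}$, the agent therefore makes at most $2mn$ jumps in these intervals. While loose, it then spends time at most $mn$ in good boxes, and it visits at most $n+2mn\le N/2$ of them.

There are at most $16^j$ connected sets of $j$ boxes that contain the box of the origin. The probability that one of these sets with $j>N$ has at least $j/2$ bad boxes is at most
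$$\sum_{j>N}16^j\,2^j\,10^{-2j}\le e^{-N}.$$
Exclude this event too.

Let $U$ consist of the boxes visited by the agent while loose, together with the connected components of bad boxes that they meet. This set is connected and has at most $N/2$ good boxes. It therefore has at most $N$ boxes. This proves the exponential tail of the displacement.

The union $W$ of the bad boxes of $U$ satisfies the hypothesis of Lemma 5. If the agent is loose at time $t$, then $\Theta\ge t-mn$. There are at most $2\cdot16^N$ possibilities for $U$, and for each of them $W$ is determined by $\eta_0$. A union bound gives
$$\rho(t)\le Ce^{-cn}+2\cdot16^N\exp\big(CN-c(t-mn)/N^2\big).$$
Taking $n=\lfloor\varepsilon t^{1/3}\rfloor$ with $\varepsilon$ small proves the upper bound on $\rho$.

The origin changes only when a loose agent jumps from it or from one of its neighbors. Hence $q(t)\le5\int_t^\infty\rho(u)\,du$, which proves the upper bound on $q$. Convergence follows. The limit has density $p$, since every $\eta_t$ does. It equals $\bigcup_tK_t$, since $K_t$ has density $p-\rho(t)\to p$.

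*Lower bounds.* Consider the rectangle $[-\ell-1,\ell+1]\times[-1,2]$. With probability at least $e^{-C\ell}$, its boundary is initially full and its interior contains a single agent, at the origin. The boundary is a circuit, so it is frozen.

Until the horizontal coordinate $X$ of this agent reaches $\pm\ell$, the agent has exactly one occupied neighbor. During this period $X$ jumps in each direction at rate $1/3$. The process $e^{\lambda t}\cos(\pi X_t/2\ell)$, stopped at $\pm\ell$, is then a martingale for
$$\lambda=\tfrac23\big(1-\cos(\pi/2\ell)\big)\le\ell^{-2}.$$
Thus the agent is still active at time $t$ with conditional probability at least $e^{-t/\ell^2}$.

Taking $\ell=\lceil t^{1/3}\rceil$ shows that the density of active agents at time $t$ is at least $e^{-Ct^{1/3}}$. Active agents are loose, which gives the lower bound on $\rho$. An active agent moves if its clock rings first among the 13 clocks within distance 2, which gives the lower bound on $q$.

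*Windows.* The upper bound $C\log^3L$ follows from (2) and a union bound. For the lower bound, take $t=\varepsilon\log^3L$ with $\varepsilon$ small. The window contains at least $cL^2/\log L$ disjoint copies of the rectangle above. Independently, each traps an agent that is still active at time $t$, with probability at least $1/L$. With probability tending to one, at least one copy does so, and its agent moves again. ∎

## 5 Discussion

In [1] the clustering was attributed to an attractive entropic force. Theorem 2 shows that no attraction survives at large scales, in the following exact sense. Here $\eta_t(x)$ is the indicator that $x$ is occupied.

**Corollary.** *Let $f$ and $g$ be bounded by 1 and depend on finite sets $S$ and $S'$ at distance $d$. For every $p\in(0,1)$, uniformly in $t\in[0,\infty]$,*
$$\big|\operatorname{Cov}\big(f(\eta_t),g(\eta_t)\big)\big|\le C(|S|+|S'|)\,e^{-cd^{1/3}}. \tag{8}$$
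*Moreover,*
$$\sum_{x\in\mathbb Z^2}\operatorname{Cov}\big(\eta_\infty(0),\eta_\infty(x)\big)=p(1-p). \tag{9}$$

*Proof.* Put $k=\lfloor d/5\rfloor$ and $t_0=k/100$. For $t\le t_0$, the bound (1) is at most $e^{-k}$. The neighborhoods of radius $2k$ of $S$ and $S'$ are disjoint, so (8) follows from independence. For $t>t_0$, replace $\eta_t$ by $\eta_{t_0}$, with an error probability of at most $q(t_0)$ per site.

For fixed finite $t$, the change in the number of agents in $\Lambda_L$ is a sum of $O(L)$ net currents across boundary edges. These currents are bounded by Poisson variables and, by (1), have summable covariances. The change therefore has variance $O(L)$. Consequently,
$$\operatorname{Var}|\eta_t\cap\Lambda_L|\,/\,|\Lambda_L|\to p(1-p),$$
which is (9) at time $t$. By (8), dominated convergence allows us to let $t\to\infty$. ∎

Thus the large-scale density fluctuations of the final state are exactly those of independent sites. The mechanism of absorption is local and irreversible: frozen cycles create sites from which an arriving agent cannot leave. The slowest relaxation can be achieved in rare corridors of width two. Their probability is exponentially small in their length, which explains why the exponent is that of one-dimensional trapping.

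The bound (8) also bears on the estimate $D\simeq1.81$ for the fractal dimension in [1]. By the heuristic criterion of Weinrib [13], correlations that decay this fast should not change the universality class. We therefore expect the standard value $91/48$, but we have not proved this.

Theorem 1 has two limitations. First, the gap $\delta$ is very small, so the theorem does not confirm the value $0.46$. Second, it gives both a percolating and a non-percolating phase at every finite time $t\ge1$, but only the percolating phase at $t=\infty$. We have not proved that the final state fails to percolate for small $p$. Nor have we proved that the two phases are separated by a single threshold, since no monotonicity in $p$ is known.

## 6 Conclusion

We have proved that the random-walk agents of [1] are absorbed at every density, with the sharp relaxation law $\exp(-\Theta(t^{1/3}))$. The absorbing state has short-range correlations and ideal-gas density fluctuations. It percolates on an interval of densities at which the initial configuration does not, so the lowering of the threshold seen in simulations persists in the infinite system.

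## Appendix

Here we prove Lemma 3.

Consider a sequence of at most 100 successive legal jumps, each starting within distance 4 of a site $v$. To *prescribe* the sequence means to require that, during the next unit of time, the only rings within distance 7 of $v$ are those that produce these jumps in order. The jumps then occur whatever happens elsewhere. This event has probability bounded below by an absolute constant. That remains true if we also forbid all other rings within distance 7 of a second site.

A *bush* with root $r$ is an occupied set $S$ with the following properties:

- it induces a tree containing $r$;
- all its sites are within three steps of $r$ in that tree;
- no site of $S\setminus\{r\}$ has an occupied neighbor outside $S$.

**Lemma 6.** *Any leaf $a\ne r$ of a bush $S$ has a legal jump that either completes a full $2\times2$ square containing $r$, or lands at a site not adjacent to $S\setminus\{a\}$. In the second case $S\setminus\{a\}$ is again a bush.*

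*Proof.* Take $a=(0,0)$, with parent $(0,-1)$. Its other three neighbors are vacant. If $(0,1)$ is not adjacent to $S\setminus\{a\}$, jump there.

Otherwise $S$ contains one of $(\pm1,1)$ and $(0,2)$. The tree path from $a$ to this site has at most six steps. It begins with $(0,-1)$, and it must cross the horizontal axis at a site $(j,0)$ with $|j|\ge2$. Up to reflection, the only such path is
$$(0,0),\ (0,-1),\ (1,-1),\ (2,-1),\ (2,0),\ (2,1),\ (1,1).$$
It has exactly six steps, so its midpoint $(2,-1)$ is $r$. The jump to $(1,0)$ completes a square containing $r$. ∎

**Lemma 7.** *Let $S$ be a bush of height exactly three with root $v_3$. Suppose that $v_3$ has exactly one occupied neighbor $v_4$ outside $S$. Then at most 100 legal jumps of agents of $S$, each starting within distance 4 of $v_4$, produce a full $2\times2$ square containing $v_3$.*

*Proof.* The bush has at most 40 sites. Fix a path $v_3,v_2,v_1,v_0$ in it, and use Lemma 6 to remove all other sites, one leaf at a time. If a square containing $v_3$ appears, we are done. Otherwise the remaining path touches no occupied site except $v_4$, which touches only $v_3$.

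Let $z=2v_0-v_1$ be the site straight ahead of $v_0$. It is vacant and is not adjacent to $v_1$, $v_2$ or $v_3$. Choose coordinates with $v_4=(0,0)$ and $v_3=(0,1)$. Below, the symbols $v_i$ denote fixed sites, and arrows denote jumps.

*Case 1: the path turns at $v_3$.* By reflection, take $v_2=(1,1)$. The site $w=(1,0)$ is vacant. If $v_0$ is adjacent to $w$, perform $v_0\to w$. Otherwise perform
$$v_0\to z,\qquad v_1\to v_0,\qquad v_2\to w,\qquad v_0\to v_1\to v_2.$$
Neither $v_0$ nor $v_1$ is adjacent to $w$, so each jumping agent has at most one occupied neighbor. In both alternatives the square $\{v_4,v_3,v_2,w\}$ is full.

*Case 2: $v_2=(0,2)$.* By reflection, take $v_1=(0,3)$ or $v_1=(1,2)$. Put $w=(-1,1)$ and $w'=(-1,0)$. The sites $w$ and $(-1,2)$ are vacant. Also, $v_0$ and $z$ have second coordinate at least 2 and are not adjacent to $w$. Perform
$$v_0\to z,\qquad v_1\to v_0,\qquad v_2\to v_1,\qquad v_3\to w.$$
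Two agents now wait at $v_1$ and $v_0$. If $w'$ is occupied, finish with $v_1\to v_2\to v_3$.

If $w'$ is vacant, the agent at $w$ is active, since its only possible occupied neighbor is $(-2,1)$. Finish with
$$w\to w',\qquad v_1\to v_2\to v_3\to w,\qquad v_0\to v_1\to v_2\to v_3.$$
Each jumping agent again has at most one occupied neighbor. In both alternatives the square $\{v_4,v_3,w,w'\}$ is full. ∎

*Proof of Lemma 3.* For an occupied neighbor $y$ of $x$, the *branch* at $y$ is the component of $y$ in the occupied set with $x$ removed. Since $x$ is loose, it lies on no cycle, so different neighbors have different branches.

Call a branch *long* if it contains a path of four sites starting at $y$, and *short* otherwise. A short branch is a tree of height at most two. Call a branch *anchored* if it is infinite or contains a cycle. By (H), an anchored branch stays anchored while the clock at $x$ is silent. Two anchored branches make $x$ frozen.

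*Suppose that at most one branch is long.* The short branches and $x$ form a bush with root $x$ and at most 53 sites. Remove its leaves using Lemma 6. If a square containing $x$ appears, the agent is frozen.

Otherwise the agent ends with at most one occupied neighbor, and no vacant neighbor has been filled. Hence $Y$ now contains a vacant site, and the agent can jump there. Prescribe these jumps during the first unit of time, and keep the agent's clock silent during the second.

*Suppose that two branches are long.* If the first is not anchored, it is a finite tree of height at least three. Take a deepest leaf $v_0$ and its successive ancestors $v_1,v_2,v_3,v_4$, where possibly $v_4=x$. The subtree rooted at $v_3$ satisfies the hypotheses of Lemma 7. Prescribe the jumps of that lemma during the first unit of time. Whether or not the first branch was anchored, forbid all other rings within distance 7 of $x$.

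By (H), the path from $x$ to $v_4$ stays occupied, however long it is. The first four sites of a path in the second branch also stay occupied. At time 1, therefore, either $x$ is frozen, or its first branch is anchored and its second branch is still long.

In the latter case, repeat the procedure on the second branch during the second unit of time. The agent at $x$ then lies on a cycle or has two anchored branches, so it is frozen.

In all cases we have prescribed boundedly many rings on boundedly many sites. This gives the absolute constant $\kappa$. ∎
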